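\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tail}{\overline{\Phi}}

\begin{document}

\title{Noise Stability of Small Symmetric Sets at All Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Symmetric Gaussian Problem for sets of small measure. Among sets $A=-A$ in $\R^{n}$ of a given Gaussian measure below an absolute constant, the complement of a slab maximizes noise stability, for every dimension and every correlation $\rho$. For two sets of different measures, the complements of parallel slabs of half-widths $r$ and $s$ are the only maximizers as soon as $|\rho|rs\geq1000$. For fixed $\rho$ this condition is sharp up to a constant factor, and below it there are measures at which no round cylinder is optimal. As a consequence, slabs have the smallest large enlargements among symmetric sets of any given Gaussian measure.
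\end{abstract}
\maketitle

\section{Introduction}

Let $X,Y$ be standard Gaussian vectors in $\R^{n}$ with correlation $\rho$. Many questions in isoperimetry, hardness of approximation and communication complexity come down to estimating $\P(X\in A,Y\in B)$ in terms of the measures of $A$ and $B$. For arbitrary sets, Borell found the exact answer.

\begin{theorem}[\cite{borell85}]\label{borell}
Let $0<\rho<1$ and $x,y\in\R$. If $A,B\subseteq\R^{n}$ satisfy $\P(X\in A)=\P(X_{1}>x)$ and $\P(Y\in B)=\P(Y_{1}>y)$, then $\P(X\in A,Y\in B)\leq\P(X_{1}>x,Y_{1}>y)$.
\end{theorem}

Call $A$ \emph{symmetric} if $A=-A$. The Symmetric Gaussian Problem of Chakrabarti and Regev \cite{cr12,odonnell12} asks what replaces half spaces in Theorem \ref{borell} when the sets must be symmetric. Its limit as $\rho\to1$ is Barthe's problem on Gaussian surface area \cite{barthe01}. We show that for small sets the answer is the complement of a slab.

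\subsection{Previous Work}

The original guess was that centered balls and their complements are optimal. Our starting point is the paper of Heilman \cite{heilman15}, which confirms this guess for $n=1$ and very small $|\rho|$, and refutes it for $n\geq2$. Its numerical examples suggest that slabs may be optimal at some measures, and it raises the possibility that the optimizers are always round cylinders or their complements. We know of no published result that identifies an optimizer for noise stability when $n\geq2$.

More is known about surface area. Barchiesi and Julin \cite{bj20} proved that slabs are optimal for measures close to $1$. Partial classifications appear in \cite{heilman17,heilman22}, and Milman \cite{milman26}, using \cite{bcj26}, recently settled the planar case. The corresponding problem on the sphere is the subject of \cite{viana}. An inequality for surface area does not directly give a sharp inequality for noise stability here. The Ornstein--Uhlenbeck flow of a small set has level sets of every measure, and the optimal shape changes with the measure. We use none of these results. For noise stability itself, the reverse hypercontractive inequality of Nakamura and Tsuji \cite{nt24} for even functions gives strong bounds, but does not identify extremal sets.

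\subsection{Basic Definitions}

All sets are measurable. Let $\gamma_{n}$ be the standard Gaussian measure on $\R^{n}$ and write $\langle f,g\rangle=\int fg\,d\gamma_{n}$. Let $\varphi$ and $\Phi$ be the density and distribution function of $\gamma_{1}$, and let $\tail=1-\Phi$. Throughout, $p=1-\rho^{2}$. The Ornstein--Uhlenbeck operator is
\begin{equation}\label{kernel}
T_{\rho}f(x)=\int f(\rho x+\sqrt{p}\,z)\,d\gamma_{n}(z)=\int k(x,y)f(y)\,d\gamma_{n}(y),\quad
k(x,y)=p^{-\frac n2}e^{\frac{2\rho x\cdot y-\rho^{2}(|x|^{2}+|y|^{2})}{2p}}.
\end{equation}

\begin{definition}[Noise Stability]
The noise stability of the pair $(A,B)$ is $\P(X\in A,Y\in B)=\langle1_{A},T_{\rho}1_{B}\rangle$. The noise stability of $A$ is that of $(A,A)$.
\end{definition}

\begin{definition}[Slabs and Cylinders]
For $r>0$ let $S_{r}=\{x\in\R^{n}\colon|x_{1}|>r\}$, so that $S_{r}^{c}$ is a slab. For $0<a<1$, define $r(a)$ by $\gamma_{n}(S_{r(a)})=2\tail(r(a))=a$. A round cylinder is a rotation of a set $\{x_{1}^{2}+\cdots+x_{d}^{2}\leq r^{2}\}$ with $1\leq d\leq n$.
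\end{definition}

\subsection{The Symmetric Gaussian Problem}

\begin{problem}[\cite{cr12,odonnell12}]\label{SGP}
Given $0<a,b<1$ and $-1<\rho<1$, maximize $\P(X\in A,Y\in B)$ over $A,B\subseteq\R^{n}$ with $A=-A$, $\gamma_{n}(A)=a$ and $\gamma_{n}(B)=b$.
\end{problem}

Replacing $B$ by $B^{c}$ gives the minimization problem stated in \cite{odonnell12,heilman15}.

\begin{problem}[Quadratic Version, \cite{heilman15}]\label{SGP1}
Given $0<a<1$ and $-1<\rho<1$, maximize the noise stability of a symmetric set $A\subseteq\R^{n}$ with $\gamma_{n}(A)=a$.
\end{problem}

Since $\P(X\notin A,Y\notin B)=1-a-b+\P(X\in A,Y\in B)$, the complements of maximizers at $(a,b)$ are maximizers at $(1-a,1-b)$.

\subsection{Our Contribution}

Our first main result concerns two sets.

\begin{theorem}[Problem \ref{SGP}, $|\rho|rs$ large]\label{thm1}
Let $n\geq1$, $-1<\rho<1$ and $r,s>0$ satisfy $|\rho|rs\geq1000$. Let $A,B\subseteq\R^{n}$ with $A=-A$, $\gamma_{n}(A)=\gamma_{n}(S_{r})$ and $\gamma_{n}(B)=\gamma_{n}(S_{s})$. Then
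$$\P(X\in A,Y\in B)\leq\P(|X_{1}|>r,\,|Y_{1}|>s).$$
Equality holds if and only if $(A,B)=(S_{r},S_{s})$, up to a common rotation and null sets.
\end{theorem}

Only one of the two sets needs to be small. For fixed $\rho\neq0$, Theorem \ref{thm1} and complementation solve Problem \ref{SGP}, in all dimensions, near every boundary point of the square of measures $(a,b)$ other than the corners $(0,1)$ and $(1,0)$.

Our second main result removes the dependence on $\rho$ when there is one set.

\begin{theorem}[Problem \ref{SGP1}, all $\rho$, $a$ small]\label{thm2}
There is an absolute constant $a_{0}>0$ such that, for all $n\geq1$ and all $-1<\rho<1$, the complement of a slab is a maximizer in Problem \ref{SGP1} if $a\leq a_{0}$, and a slab is a maximizer if $a\geq1-a_{0}$.
\end{theorem}

Letting $\rho\to1$ in Theorem \ref{thm1} gives a sharp concentration inequality.

\begin{cor}[Enlargements of Symmetric Sets]\label{cor1}
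Let $s,t>0$ with $s(s+t)>1000$. If $B\subseteq\R^{n}$ is symmetric and $\gamma_{n}(B)=\gamma_{1}([-s,s])$, then
$$\gamma_{n}(\{x\colon\operatorname{dist}(x,B)\leq t\})\geq\gamma_{1}([-s-t,s+t]).$$
\end{cor}

For $s^{2}>1000$, the limit $t\to0$ recovers the inequality of Barchiesi and Julin \cite{bj20}. However, Corollary \ref{cor1} applies to sets of every measure, including the measures at which slabs do not minimize surface area. It can be compared with the S-inequality \cite{lo99}, which gives the same conclusion for dilations of symmetric convex sets.

Finally, a lower bound on $rs$ is necessary in Theorem \ref{thm1}, and round cylinders do not repair the original conjecture for Problem \ref{SGP}.

\begin{theorem}[Non-Optimality]\label{thm3}
Let $n\geq2$, $0<\rho<1$, $a=\gamma_{n}(S_{r})$ and $b=\gamma_{n}(S_{s})$.
\begin{itemize}
\item[(i)] If $rs\leq1-\rho^{2}$, then $(S_{r},S_{s})$ is not a maximizer in Problem \ref{SGP}.
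\item[(ii)] If $rs=1-\rho^{2}$ and $r$ is large enough in terms of $n$ and $\rho$, then there is no maximizer $(A,B)$ in which $B$ or $B^{c}$ is a round cylinder.
\end{itemize}
\end{theorem}

We do not solve Problems \ref{SGP} and \ref{SGP1} for all measures. In particular, we say nothing about $a=b=1/2$, or about the case where $a=1-b$ is small, which arises in \cite{cr12}. We have not optimized the constants.

\subsection{General Framework}

Let $M(a,b)$ be the maximum in Problem \ref{SGP}. The proof of Theorem \ref{thm1} is a maximum principle for $M$.
\begin{itemize}
\item[(i)] Where a smooth function $\Theta$ touches $M$ from above, the Hessian of $\Theta$ bounds the second variation of a maximizer on \emph{even} functions.
\item[(ii)] Translations give \emph{odd} eigenfunctions of the second variation, which symmetry forbids us to use. From two of them we build a complex function $z$, and we test with the even function $z^{2}/|z|$. For a suitable Hessian this is contradictory, so there is only one such eigenfunction, and the sets are bounded by slabs.
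\item[(iii)] We construct $\Theta$ by letting the correlation depend on $(a,b)$ in the formula for slabs.
\end{itemize}
Theorem \ref{thm2} needs a separate argument when $|\rho|r^{2}<1000$. There we alter the odd eigenvalues of $T_{\rho}$, which symmetric sets do not see, so that the problem \emph{without} symmetry is one-dimensional and still has a symmetric solution.

Several ingredients come from earlier work. Second variations of noise stability were introduced in \cite{heilman15}, following \cite{cs07}. The translation eigenfunctions appear in \cite{mr15,bbj17} for surface area and in \cite{ht21,heilman21} for noise stability. Maximum principles for isoperimetric profiles are used in \cite{bp86,mn22}, and our condition on the Hessian is a variant of that of Mossel and Neeman \cite{mn15}. The test function in (ii) is in the spirit of Payne, P\'olya and Weinberger \cite{ppw56}, and it is balanced as in Hersch \cite{hersch70}. Replacing symmetry by a penalty is the strategy of \cite{bj20}, and Lemma \ref{slice} is an infinitesimal form of stochastic localization \cite{eldan13}.

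\subsection{Organization}

Sections \ref{secslab} to \ref{secdim} contain the lemmas for Theorem \ref{thm1}, which is proven in Section \ref{secmain} together with Corollary \ref{cor1}. Theorem \ref{thm2} is proven in Section \ref{seclow}, and Theorem \ref{thm3} in Section \ref{secnon}.

\subsection{Some Hermite-Fourier Analysis}

Let $(h_{\ell})_{\ell\in\N^{n}}$ be the orthonormal Hermite basis of $L_{2}(\gamma_{n})$. Write $\widehat f(\ell)=\langle f,h_{\ell}\rangle$ and $|\ell|=\ell_{1}+\cdots+\ell_{n}$. Then $T_{\rho}h_{\ell}=\rho^{|\ell|}h_{\ell}$, so $T_{\rho}$ is compact. If $f$ is bounded, then $T_{\rho}f$ is real analytic and has bounded gradient. In one variable,
\begin{equation}\label{addition}
h_{l}(\sqrt{1-\epsilon}\,x+\sqrt{\epsilon}\,\xi)=\sum_{i=0}^{l}\sqrt{\tbinom{l}{i}\epsilon^{i}(1-\epsilon)^{l-i}}\;h_{l-i}(x)h_{i}(\xi).
\end{equation}

If $A=-A$, then $T_{\rho}1_{A}$ is even and equals $T_{-\rho}1_{A}$. So from now on we assume $0<\rho<1$, and in Problem \ref{SGP} we replace $1_{B}$ by its even part. If that even part is an indicator function, it equals $1_{B}$, so this loses no information about equality.

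\section{Noise Stability of Slabs}\label{secslab}

Let $O_{\tau}(r,s)=\P(X_{1}>r,Y_{1}>s)$ when the correlation is $\tau$, and let $\varphi_{\tau}(r,s)$ be the joint density of $(X_{1},Y_{1})$. Put $q=1-\tau^{2}$. It is classical that $\partial_{\tau}O_{\tau}=\partial_{r}\partial_{s}O_{\tau}=\varphi_{\tau}$. Differentiating $\partial_{r}O_{\tau}=-\varphi(r)\Phi((\tau r-s)/\sqrt q)$ gives $(\partial_{r}^{2}+r\partial_{r})O_{\tau}=-\tau\varphi_{\tau}$. Therefore the noise stability $J(r,s,\tau)=2O_{\tau}(r,s)+2O_{-\tau}(r,s)$ of $(S_{r},S_{s})$ satisfies
\begin{equation}\label{slab}
\partial_{\tau}J=\Psi,\qquad(\partial_{r}^{2}+r\partial_{r})J=(\partial_{s}^{2}+s\partial_{s})J=-\tau\Psi,\qquad\partial_{r}\partial_{s}J=\omega\Psi,
\end{equation}
where, for $0<\tau<1$,
\begin{equation}\label{psi}
\Psi=\frac{2}{\pi\sqrt q}\,e^{-\frac{r^{2}+s^{2}}{2q}}\sinh\frac{\tau rs}{q}>0,\qquad\omega=\coth\frac{\tau rs}{q}.
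\end{equation}
Let $I(a)=2\varphi(r(a))$, a strictly increasing function of $a$. When $r=r(a)$,
\begin{equation}\label{chain}
\partial_{a}=-I(a)^{-1}\partial_{r},\qquad\partial_{a}^{2}=I(a)^{-2}(\partial_{r}^{2}+r\partial_{r}).
\end{equation}
Define $j(a,b,\tau)=J(r(a),r(b),\tau)$. Two parallel slabs of measures $a$ and $b$ have noise stability $j^{*}(a,b,\tau)=a+b-1+j(1-a,1-b,\tau)$.

\begin{lemma}\label{coslab}
Let $0<\tau<1$ and $r(a)r(b)\geq1$. Then $j^{*}(a,b,\tau)<j(a,b,\tau)$.
\end{lemma}
\begin{proof}
We may assume $r=r(a)\geq r(b)$, so that $r\geq1$ and $r(b)\geq1/r$. Then $a\leq2\varphi(r)/r<2\int_{0}^{1/r}\varphi\leq1-b$. So it is enough to show $j^{*}<j$ in the interior of the prism $\{a,b\geq0,\ a+b\leq1,\ 0\leq\tau\leq1\}$.

Both functions extend continuously to the prism, and they agree on its boundary. Indeed, they equal $ab$ at $\tau=0$, they equal $\min(a,b)$ at $\tau=1$, they vanish when $ab=0$, and they agree when $a+b=1$ since $j$ is symmetric in $a,b$. If the claim fails, then $j^{*}-j$ has an interior maximum. At that point $j^{*}_{aa}\leq j_{aa}<0$ and $j^{*}_{bb}\leq j_{bb}<0$. Also $I(1-a)>I(b)$ and $I(1-b)>I(a)$. By \eqref{slab} and \eqref{chain},
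$$\tau\partial_{\tau}j^{*}=I(1-a)I(1-b)\sqrt{j^{*}_{aa}j^{*}_{bb}}>I(a)I(b)\sqrt{j_{aa}j_{bb}}=\tau\partial_{\tau}j,$$
which is impossible at an interior maximum.
\end{proof}

Next we show that a small increase in the correlation makes up for the advantage of half spaces. For $s>0$ define $\tilde s\in\R$ by $\tail(\tilde s)=2\tail(s)$. Let $\theta(\tau)=\tau/\sqrt{1-\tau^{2}}$.

\begin{lemma}\label{compare}
If $\rho rs\geq240$ and $\theta(\tau)\geq e^{1/40}\theta(\rho)$, then $O_{\rho}(\tilde r,\tilde s)\leq J(r,s,\tau)$.
\end{lemma}
\begin{proof}
Let $H=\varphi/\tail$. We use the standard facts $H(x)\geq x$ and $0<H'<1$. First, $H(\tilde s)\geq s/2$. If $\tilde s\geq-s$, this holds since $\varphi(\tilde s)\geq\varphi(s)$ gives $H(\tilde s)\geq H(s)/2$. Otherwise $\tail(s)>1/3$, so $s<1/2$, and
$$H(\tilde s)\geq\varphi(\tilde s)\geq H(0)\Phi(\tilde s)=H(0)(2\Phi(s)-1)\geq2sH(0)\varphi(1/2)\geq s/2.$$
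Let $\eta(s)=s-\tilde s$. From $\int_{\tilde s}^{s}H=\log2$ we get $\eta(s)\leq(\log2)/H(\tilde s)$ and $-\eta'(s)=H(s)/H(\tilde s)-1\leq\eta(s)/H(\tilde s)$. Hence
\begin{equation}\label{eta}
\eta(s)\leq3/s,\qquad-\eta'(s)\leq3/s^{2}.
\end{equation}

Put $\delta=1/40$. We may assume $r\geq s$ and, by \eqref{slab}, $\theta(\tau)=e^{\delta}\theta(\rho)$. Let $\kappa(\tau)=\sqrt{(1-\tau)/(1+\tau)}$ and
$$L_{\tau}(x,s)=\frac{\tau x-s}{\sqrt{1-\tau^{2}}}=\theta(\tau)(x-s)-\kappa(\tau)s.$$
Abbreviate $\theta=\theta(\rho)$ and $\kappa=\kappa(\rho)$. Since $d\log\kappa(\tau)/d\log\theta(\tau)=-\tau$, we have $\kappa(\tau)\leq\kappa e^{-\rho\delta}\leq\kappa(1-\rho\delta/2)$. For $x\geq r$, use \eqref{eta}, the bound $3/(sx)\leq\rho\delta/2$ and the identity $\rho(\theta+\kappa)=\theta$ to get
\begin{align*}
L_{\rho}(\tilde x,\tilde s)-L_{\rho}(x,s)&=\theta\big(\eta(s)-\eta(x)\big)+\kappa\eta(s)\leq\frac{3}{sx}\big[\theta\,(x-s)+\kappa x\big]\\
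&\leq\frac{\delta}{2}\big[\theta\,(x-s)+\rho\kappa s\big]\leq L_{\tau}(x,s)-L_{\rho}(x,s).
\end{align*}
Consequently $O_{\rho}(\tilde r,\tilde s)=2\int_{r}^{\infty}\Phi(L_{\rho}(\tilde x,\tilde s))\varphi(x)\,dx\leq2O_{\tau}(r,s)\leq J(r,s,\tau)$.
\end{proof}

\section{Existence Lemma}

Fix $n$ and $\rho$. For $a,b\in[0,1]$, let $M(a,b)$ be the supremum of $\langle f,T_{\rho}g\rangle$ over even functions $f,g\colon\R^{n}\to[0,1]$ with Gaussian means $a$ and $b$.

\begin{lemma}\label{exist}
The function $M$ is continuous and the supremum is attained. If $0<a,b<1$ and $(f,g)$ is a maximizer, then $U=T_{\rho}g$ and $V=T_{\rho}f$ are not constant, and there are $c,c'\in\R$ such that $f=1_{\{U>c\}}$ and $g=1_{\{V>c'\}}$ almost everywhere.
\end{lemma}
\begin{proof}
Increasing or decreasing $f$ by a nonnegative function of mean $\delta$ changes $\langle f,T_{\rho}g\rangle$ by at most $\delta$, and likewise for $g$. So $M$ is Lipschitz. The admissible functions form weakly compact sets and $T_{\rho}$ is compact, so a maximizer exists. By \eqref{slab}, $M(a,b)\geq j(a,b,\rho)>ab$, so $U$ and $V$ are not constant. They are even and real analytic, so their level sets are symmetric and null. As $f$ maximizes $\langle\cdot,U\rangle$ subject to its mean, it is the indicator of a superlevel set of $U$. The same applies to $g$.
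\end{proof}

\section{First and Second Variation}

The following assumption is in force in this section and the next.

\begin{assumption}\label{as1}
The function $\Theta$ is $C^{2}$ near $(a,b)\in(0,1)^{2}$, and $M-\Theta$ has a local maximum at $(a,b)$. At this point, for some $\nu\geq1$,
\begin{equation}\label{hess}
\Theta_{aa}<0,\qquad\Theta_{bb}<0,\qquad|\Theta_{ab}|\leq\nu\sqrt{\Theta_{aa}\Theta_{bb}}.
\end{equation}
The pair $(f,g)$ is any maximizer for $M(a,b)$, and $U,V,c,c'$ are as in Lemma \ref{exist}.
\end{assumption}

Thus, if $f_{1},g_{1}$ are even, take values in $[0,1]$ and have means $(a_{1},b_{1})$ close to $(a,b)$, then
\begin{equation}\label{touch}
\langle f_{1},T_{\rho}g_{1}\rangle-\langle f,T_{\rho}g\rangle\leq\Theta(a_{1},b_{1})-\Theta(a,b).
\end{equation}

Let $\Omega=\{\nabla U\neq0\}$. On the smooth hypersurface $\Omega\cap\{U=c\}$, let $m$ be the measure with density $(2\pi)^{-n/2}e^{-|x|^{2}/2}/|\nabla U(x)|$ with respect to surface measure. Define $\Omega'$ and $m'$ in the same way from $V$ and $c'$. Both measures are even. We will not need any regularity theory for the remaining parts of the level sets.

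\begin{lemma}[First Variation and Translations]\label{first}
We have $\Theta_{a}=c$ and $\Theta_{b}=c'$ at $(a,b)$. The measures $m,m'$ are finite, and for all $x,y\in\R^{n}$,
\begin{equation}\label{eigen}
\nabla V(y)=\rho\int k(\cdot,y)\nabla U\,dm,\qquad\nabla U(x)=\rho\int k(x,\cdot)\nabla V\,dm'.
\end{equation}
\end{lemma}
\begin{proof}
The function $a_{t}=\gamma_{n}(\{U>t\})$ is continuous and strictly decreasing near $t=c$. Apply \eqref{touch} to $f_{1}=1_{\{U>t\}}$ and $g_{1}=g$. For $t$ near $c$,
$$(c-\Theta_{a})(a_{t}-a)-|t-c|\,|a_{t}-a|\leq-\tfrac14|\Theta_{aa}|(a_{t}-a)^{2}.$$
Letting $t\to c$ from both sides gives $\Theta_{a}=c$, and then $|a_{t}-a|\leq4|t-c|/|\Theta_{aa}|$. So the measures $m_{\epsilon}=\epsilon^{-1}1_{\{c<U<c+\epsilon\}}\gamma_{n}$ have bounded mass as $\epsilon\to0^{+}$. By the coarea formula, $\int\phi\,dm_{\epsilon}\to\int\phi\,dm$ for $\phi\in C_{c}(\Omega)$. Hence $m$ is finite, and the convergence also holds for uniform limits of such $\phi$. These include the components of $k(\cdot,y)\nabla U$, which vanish outside $\Omega$ and at infinity.

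The Lipschitz functions $f_{\epsilon}=\min(1,(U-c)_{+}/\epsilon)$ converge boundedly to $f$, and
$$\nabla T_{\rho}f_{\epsilon}(y)=\rho T_{\rho}(\nabla f_{\epsilon})(y)=\rho\int k(\cdot,y)\nabla U\,dm_{\epsilon}.$$
Letting $\epsilon\to0$ gives the first identity in \eqref{eigen}. The statements about $g$ follow by symmetry.
\end{proof}

For $\phi\in L_{2}(m)$ and $\psi\in L_{2}(m')$, we write $\|\phi\|,\|\psi\|$ for their norms in these spaces, and
$$\overline\phi=\int\phi\,dm,\qquad\overline\psi=\int\psi\,dm',\qquad\K(\phi,\psi)=\iint k(x,y)\phi(x)\psi(y)\,dm(x)\,dm'(y).$$

\begin{lemma}[Second Variation]\label{second}
The integral $\K(\phi,\psi)$ converges absolutely. If $\phi,\psi$ are real and even, then
\begin{align}
2\K(\phi,\psi)&\leq\nu\,(\|\phi\|^{2}+\|\psi\|^{2}),\label{top}\\
2\K(\phi,\psi)&\leq\|\phi\|^{2}+\|\psi\|^{2}\qquad\text{if }\overline\phi=0.\label{gap}
\end{align}
\end{lemma}
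\begin{proof}
First let $\phi\in C_{c}^{\infty}(\Omega)$ and $\psi\in C_{c}^{\infty}(\Omega')$ be even. Put $f_{1}=1_{\{U+\epsilon\phi>c\}}$ and $g_{1}=1_{\{V+\epsilon\psi>c'\}}$. In $\Omega$ we may use $U$ as a local coordinate, and $f_{1}$ differs from $f$ on the layer between $U=c$ and $U=c-\epsilon\phi+O(\epsilon^{2})$. So the signed measures $\epsilon^{-1}(f_{1}-f)\gamma_{n}$ have bounded total variation and a common compact support, they converge weakly to $\phi\,m$, and
$$\langle f_{1}-f,U-c\rangle=-\tfrac12\epsilon^{2}\|\phi\|^{2}+o(\epsilon^{2}).$$
The same holds for $g_{1}$. The left side of \eqref{touch} equals
$$c(a_{1}-a)+c'(b_{1}-b)+\langle f_{1}-f,U-c\rangle+\langle g_{1}-g,V-c'\rangle+\langle f_{1}-f,T_{\rho}(g_{1}-g)\rangle.$$
By Lemma \ref{first}, the first two terms cancel the linear part of the right side of \eqref{touch}. The terms of order $\epsilon^{2}$ give
\begin{equation}\label{sv}
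2\K(\phi,\psi)\leq\|\phi\|^{2}+\|\psi\|^{2}-|\Theta_{aa}|\overline\phi^{2}-|\Theta_{bb}|\overline\psi^{2}+2\Theta_{ab}\overline\phi\,\overline\psi.
\end{equation}
By approximation and Fatou's lemma, \eqref{sv} holds for nonnegative even functions in $L_{2}$. Since $|\phi(x)|\leq|\phi(x)|+|\phi(-x)|$, the form $\K$ is absolutely convergent and bounded on $L_{2}(m)\times L_{2}(m')$. So \eqref{sv} holds for all even $\phi,\psi$, and \eqref{gap} follows.

Let $D=|\Theta_{aa}|\overline\phi^{2}+|\Theta_{bb}|\overline\psi^{2}$. Applying \eqref{sv} to $(\phi,0)$ and to $(0,\psi)$ shows $D\leq\|\phi\|^{2}+\|\psi\|^{2}$. By \eqref{hess}, the last three terms of \eqref{sv} add up to at most $(\nu-1)D$. This proves \eqref{top}.
\end{proof}

\section{Dimension Reduction}\label{secdim}

Define the quadratic form $R(\phi,\psi)=2\K(\phi,\psi)-\rho^{-1}(\|\phi\|^{2}+\|\psi\|^{2})$ on $L_{2}(m)\oplus L_{2}(m')$. By \eqref{eigen}, for every $e\in\R^{n}$ the pair of odd functions $(\partial_{e}U,\partial_{e}V)$ lies in the kernel of the associated bilinear form.

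\begin{lemma}[Angle Doubling]\label{double}
Let $(\phi_{1},\psi_{1}),(\phi_{2},\psi_{2})$ be pairs of real odd functions, with $\phi_{1},\phi_{2}$ linearly independent in $L_{2}(m)$. If $R\geq0$ on the span of these pairs, then $\nu(\nu+1)\geq2/\rho^{2}$.
\end{lemma}
\begin{proof}
The function $L\mapsto\int|L(\phi_{1},\phi_{2})^{T}|\,dm$ is a norm on $2\times2$ matrices, so it attains its minimum over $SL_{2}(\R)$. Changing the basis of the span, we may assume that the identity is a minimizer. Put $z=\phi_{1}+i\phi_{2}$ and $w=\psi_{1}+i\psi_{2}$. Differentiating along $e^{tW}$, for $W$ symmetric with trace zero, gives
\begin{equation}\label{balance}
\int z^{2}/|z|\,dm=0,
\end{equation}
where the integrand is $0$ when $z=0$. Rescale so that $\|z\|^{2}+\|w\|^{2}=2$. Let
$$d\sigma=k(x,y)|z(x)|\,|w(y)|\,dm(x)\,dm'(y),\qquad\alpha(x,y)=\arg z(x)-\arg w(y).$$
Then
$$\int d\sigma\leq\nu,\qquad\int\cos\alpha\,d\sigma\geq\frac1\rho,\qquad\int\cos2\alpha\,d\sigma\leq1.$$
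The first inequality is \eqref{top} for the even functions $|z|,|w|$. The second is $R(\phi_{1},\psi_{1})+R(\phi_{2},\psi_{2})\geq0$. For the third, apply \eqref{gap} to the real parts and to the imaginary parts of the even functions $z^{2}/|z|$ and $w^{2}/|w|$, as \eqref{balance} allows, and add. By the Cauchy--Schwarz inequality,
\[\frac{2}{\rho^{2}}\leq\int d\sigma\int2\cos^{2}\alpha\,d\sigma=\int d\sigma\int(1+\cos2\alpha)\,d\sigma\leq\nu(\nu+1).\qedhere\]
\end{proof}

\begin{lemma}\label{reduce}
Suppose Assumption \ref{as1} holds with $\nu(\nu+1)<2/\rho^{2}$. Then, after a rotation, $f,g$ are the indicators of $S_{r(a)},S_{r(b)}$ or of $S_{r(1-a)}^{c},S_{r(1-b)}^{c}$.
\end{lemma}
\begin{proof}
By Lemma \ref{double}, the subspace of $e\in\R^{n}$ with $\partial_{e}U=0$ in $L_{2}(m)$ has codimension at most one. For such $e$, \eqref{eigen} gives $\partial_{e}V=0$ on $\R^{n}$, and then $\partial_{e}U=0$ on $\R^{n}$. After a rotation, $U$ and $V$ depend only on $x_{1}$.

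Now $m$ and $m'$ are products of even measures on $\R\setminus\{0\}$ with $\gamma_{n-1}$. On odd functions of $x_{1}$, we may therefore replace $k(x,y)$ in $\K$ and in \eqref{eigen} by
\begin{equation}\label{oddker}
p^{-1/2}e^{-\rho^{2}(x_{1}^{2}+y_{1}^{2})/(2p)}\sinh(\rho x_{1}y_{1}/p),
\end{equation}
which has the sign of $x_{1}y_{1}$. Let $\phi=\operatorname{sign}(x_{1})|U'|$ and $\psi=\operatorname{sign}(y_{1})|V'|$. Then $R(\phi,\psi)\geq R(U',V')=0$. As $(U',V')$ is in the kernel, $R\geq0$ on the span of these two pairs. Lemma \ref{double} shows that $\phi=\pm U'$ in $L_{2}(m)$, that is, $x_{1}U'(x_{1})$ has constant sign $m$-almost everywhere. The measure $m$ is nonzero because $V$ is not constant. By \eqref{eigen} and \eqref{oddker}, $y_{1}V'(y_{1})$ has that same strict sign for all $y_{1}\neq0$, and then so does $x_{1}U'(x_{1})$ for all $x_{1}\neq0$. So $U$ and $V$ both increase with $|x_{1}|$ or both decrease with $|x_{1}|$. Lemma \ref{exist} finishes the proof.
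\end{proof}

\section{First Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{thm1}]
Denote the given half-widths by $r_{0},s_{0}$, so that $\rho r_{0}s_{0}\geq1000$. We use the coordinates $r=r(a)$, $s=r(b)$ on the rectangle
$$\mathcal D=[0,2\tail(r_{0}/2)]\times[0,2\tail(s_{0}/2)].$$
There $r\geq r_{0}/2$, $s\geq s_{0}/2$ and $\rho rs\geq250$.

\medskip\noindent\textbf{Step 1.} Constructing the comparison function.

There is a smooth function $u$ with $0\leq u\leq1/(10r_{0})$, equal to $1/(10r_{0})$ on $[r_{0}/2,3r_{0}/4]$ and to $0$ on $[r_{0},\infty)$, such that
\begin{equation}\label{uprime}
|u'|\leq(1+\rho s_{0}u)^{2}/200.
\end{equation}
To see this, write $1+\rho s_{0}u=1/(1-\chi)$, and let $\chi$ decrease on $[3r_{0}/4,r_{0}]$ from the required value, which is less than $1$, to $0$, with $|\chi'|\leq5/r_{0}$. Then $u'=(1+\rho s_{0}u)^{2}\chi'/(\rho s_{0})$, which gives \eqref{uprime}. Define $v$ in the same way with $r_{0}$ and $s_{0}$ exchanged. Note that $ru(r)\leq1/10$ and $sv(s)\leq1/10$.

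Define $\tau=\tau(r,s)\in[\rho,1)$ and $\Theta$ by
$$\theta(\tau)=\theta(\rho)\exp\Big(\int_{r}^{\infty}u+\int_{s}^{\infty}v\Big),\qquad\Theta(a,b)=J(r,s,\tau(r,s)).$$
Since $0\leq\Theta\leq\min(a,b)$, the function $\Theta$ extends continuously to $\mathcal D$, and $\Theta=M=0$ when $ab=0$. On the other two sides of $\mathcal D$ we have $\theta(\tau)\geq e^{1/40}\theta(\rho)$. By Lemma \ref{exist}, Theorem \ref{borell} and Lemma \ref{compare},
\begin{equation}\label{bdry}
M\leq\Theta\quad\text{on }\partial\mathcal D.
\end{equation}
Also $\Theta\geq j(\cdot,\cdot,\rho)$ on $\mathcal D$, with equality at $(r,s)=(r_{0},s_{0})$.

\medskip\noindent\textbf{Step 2.} Estimating the Hessian.

We claim that \eqref{hess} holds in the interior of $\mathcal D$ with $\nu=(1+p/6)/\rho$. Recall that $q=1-\tau^{2}\leq p$. We have
$$\tau_{r}=-\tau qu,\quad\tau_{s}=-\tau qv,\quad\tau_{rr}=\tau q\big[(1-3\tau^{2})u^{2}-u'\big],\quad\tau_{rs}=\tau q(1-3\tau^{2})uv.$$
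By \eqref{psi}, the partial derivatives of $\Lambda=\log\Psi(r,s,\tau)$ satisfy
$$q\Lambda_{r}=\tau s\omega-r,\qquad q\Lambda_{s}=\tau r\omega-s,\qquad q^{2}\Lambda_{\tau}=(1+\tau^{2})rs\omega-\tau(r^{2}+s^{2})+\tau q.$$
Write $(\partial_{r}^{2}+r\partial_{r})\Theta=-\tau\Psi E_{1}$, $(\partial_{s}^{2}+s\partial_{s})\Theta=-\tau\Psi E_{2}$ and $\partial_{r}\partial_{s}\Theta=\Psi E_{3}$. From \eqref{slab} and the chain rule,
\begin{align*}
\tau E_{1}&=\tau-(2\Lambda_{r}+r)\tau_{r}-\Lambda_{\tau}\tau_{r}^{2}-\tau_{rr},\\
E_{3}&=\omega+\Lambda_{r}\tau_{s}+\Lambda_{s}\tau_{r}+\Lambda_{\tau}\tau_{r}\tau_{s}+\tau_{rs}.
\end{align*}
Put $P_{1}=1+\tau u\,(s-\tau r)$ and $P_{2}=1+\tau v\,(r-\tau s)$. Substituting and collecting terms,
\begin{align}
E_{1}&=P_{1}(P_{1}-qru)+(\omega-1)\tau su\big[2-(1+\tau^{2})ru\big]+q\big[u'-(1-2\tau^{2})u^{2}\big],\label{E1}\\
E_{3}&=P_{1}P_{2}+(\omega-1)\big[1-\tau^{2}(ru+sv)+\tau^{2}(1+\tau^{2})rusv\big]+\tau q(1-2\tau^{2})uv.\label{E3}
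\end{align}

Now $P_{1}\geq\frac{9}{10}+\frac12\rho s_{0}u$. Hence $ru\leq P_{1}/9$, and $|u'|\leq P_{1}^{2}/50$ by \eqref{uprime}. Also $u^{2}\leq u/(10r_{0})\leq\rho s_{0}u/10^{4}\leq P_{1}^{2}/10^{4}$. The middle term of \eqref{E1} is nonnegative. Therefore, and by symmetry,
$$E_{1}\geq(1-0.132\,p)P_{1}^{2},\qquad E_{2}\geq(1-0.132\,p)P_{2}^{2}.$$
In \eqref{E3}, the bracket lies in $[0,1]$, while $0\leq\omega-1\leq q/(\tau rs)\leq p/250$ and $uv\leq10^{-5}$. Since $P_{1}P_{2}\geq0.81$, we get $|E_{3}|\leq(1+0.005\,p)P_{1}P_{2}$. By \eqref{chain}, $\Theta_{aa}$ and $\Theta_{bb}$ are negative, and
$$\frac{|\Theta_{ab}|}{\sqrt{\Theta_{aa}\Theta_{bb}}}=\frac{|E_{3}|}{\tau\sqrt{E_{1}E_{2}}}\leq\frac{1+0.005\,p}{\rho(1-0.132\,p)}\leq\nu,$$
as claimed. Since $\rho\leq1-p/2$, this $\nu$ satisfies
$$\rho^{2}\nu(\nu+1)=(1+p/6)(1+p/6+\rho)\leq(1+p/6)(2-p/3)<2.$$

\medskip\noindent\textbf{Step 3.} The maximum principle.

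We have $M-\Theta\geq0$ at the interior point $(r,s)=(r_{0},s_{0})$. By \eqref{bdry}, the maximum of $M-\Theta$ over $\mathcal D$ is attained in the interior. At any interior maximum point, Step 2 and Lemma \ref{reduce} apply, and Lemma \ref{coslab} excludes the second alternative of Lemma \ref{reduce}. So at such a point every maximizer is a rotation of $(S_{r},S_{s})$, and $M=j(\cdot,\cdot,\rho)\leq\Theta$. The maximum of $M-\Theta$ is therefore zero. It follows that $(r_{0},s_{0})$ is itself an interior maximum point, which proves the inequality and its equality case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose the conclusion fails. Then there are $r\in(s,s+t)$ with $rs>1000$ and a symmetric set $A\subseteq\{\operatorname{dist}(\cdot,B)>t\}$ with $\gamma_{n}(A)=\gamma_{n}(S_{r})$. For $\rho$ close to $1$, Theorem \ref{thm1} applied to $(A,B^{c})$ gives
$$\P(|X_{1}|>r,\,|Y_{1}|\leq s)\leq\P(X\in A,Y\in B)\leq\P(|X-Y|>t).$$
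The vectors $X-Y$ and $X+Y$ are independent, with covariances $2(1\mp\rho)$ times the identity. Take logarithms, multiply by $4(1-\rho)$ and let $\rho\to1$. We obtain $-(r-s)^{2}\leq-t^{2}$, a contradiction.
\end{proof}

\section{Second Main Theorem}\label{seclow}

The next lemma makes no symmetry assumption.

\begin{lemma}[Decreasing Multipliers]\label{slice}
Let $\lambda_{0}\geq\lambda_{1}\geq\cdots$ tend to $0$, and let $Q(f)=\sum_{\ell}\lambda_{|\ell|}\widehat f(\ell)^{2}$. Let $N_{n}(a)$ be the maximum of $Q(f)$ over all $f\colon\R^{n}\to[0,1]$ with mean $a$. Then $N_{n}=N_{1}$ on $(0,1)$.
\end{lemma}
\begin{proof}
The maximum exists because $Q$ is weakly continuous on bounded sets. Replacing $\lambda_{l}$ by $\lambda_{l}+\delta2^{-l}$ and letting $\delta\to0$, we may assume that the sequence strictly decreases. Comparing $f$ with $(1-t)f$ and $(1-t)f+t$ shows that $N_{n}$ is locally Lipschitz on $(0,1)$. So it suffices to treat a point $a$ at which $N_{n}$ is differentiable.

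Let $f$ be a maximizer. Take any unit vector orthogonal to $\int xf(x)\,d\gamma_{n}(x)$, and rotate it to the $n$-th coordinate vector. For a standard Gaussian variable $\xi$, let
$$f_{\xi}(x)=f(x_{1},\ldots,x_{n-1},\sqrt{1-\epsilon}\,x_{n}+\sqrt\epsilon\,\xi),$$
and let $a_{\xi}$ be the mean of $f_{\xi}$. By \eqref{addition},
$$\E Q(f_{\xi})=\sum_{\ell}\widehat f(\ell)^{2}\sum_{i=0}^{\ell_{n}}\tbinom{\ell_{n}}{i}\epsilon^{i}(1-\epsilon)^{\ell_{n}-i}\lambda_{|\ell|-i}\geq Q(f)+\epsilon\sum_{\ell\colon\ell_{n}\geq1}(\lambda_{|\ell|-1}-\lambda_{|\ell|})\widehat f(\ell)^{2}.$$
On the other hand $\E a_{\xi}=a$, and $\widehat f(0,\ldots,0,1)=0$ gives $\E(a_{\xi}-a)^{2}=\sum_{i\geq2}\epsilon^{i}\widehat f(0,\ldots,0,i)^{2}\leq\epsilon^{2}$. Since $N_{n}$ is bounded and differentiable at $a$, we get $\E Q(f_{\xi})\leq\E N_{n}(a_{\xi})\leq Q(f)+o(\epsilon)$. So $\widehat f(\ell)=0$ whenever $\ell_{n}\geq1$. As the unit vector was arbitrary, $f$ is a function of one linear form.
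\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to treat small $a$. Let $r=r(a)$. By Theorem \ref{thm1} we may assume
\begin{equation}\label{small}
0<\rho\leq1000/r^{2}.
\end{equation}
Below, $C$ denotes positive absolute constants, and $r$ exceeds a suitable absolute constant. Consider the operator
$$\widetilde T=\tfrac{1+\rho}{2}T_{\rho}+\tfrac{1-\rho}{2}T_{-\rho},\qquad Q(f)=\langle f,\widetilde Tf\rangle.$$
Its Hermite multipliers are $1,\rho^{2},\rho^{2},\rho^{4},\rho^{4},\ldots$, and it agrees with $T_{\rho}$ on even functions. By Lemma \ref{slice}, it is enough to show that a maximizer $f$ of $Q$, among all $f\colon\R\to[0,1]$ with mean $a$, equals $1_{\{|x|>r\}}$.

Let $U=\widetilde Tf$. The second Hermite coefficient of $1_{\{|x|>r\}}$ is $\sqrt2\,r\varphi(r)\geq ar^{2}/\sqrt2$, so
\begin{equation}\label{Qlow}
Q(f)\geq a^{2}(1+\rho^{2}r^{4}/2).
\end{equation}
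In particular $U$ is not constant. Since $Q$ is convex, $f$ maximizes $\langle\cdot,U\rangle$ subject to its mean. As in Lemma \ref{exist}, $f=1_{\{U>c\}}$ for some $c$, and $ca\leq Q(f)$.

\medskip\noindent\textbf{Step 1.} Moment estimates.

With $t=\rho xy/p$, the kernel of $\widetilde T$ is at most $p^{-1/2}(\cosh t+\rho|\sinh t|)\leq p^{-1/2}(1+\rho^{2}+2t^{2}e^{2|t|})$. So, with $w(x)=x^{2}e^{2\rho x^{2}}$,
\begin{equation}\label{Qup}
Q(f)\leq a^{2}+C\rho^{2}\big(a^{2}+\langle f,w\rangle^{2}\big).
\end{equation}
Since $w$ increases with $|x|$, \eqref{small} gives $\langle f,w\rangle\leq\int_{|x|>r}w\,d\gamma_{1}\leq Car^{2}$. Hence $Q(f)\leq Ca^{2}$. Next, \eqref{Qlow} and \eqref{Qup} give $\langle f,w\rangle\geq ar^{2}/C$. Moreover $\int_{|x|>2r}w\,d\gamma_{1}\leq a$, and $w(x)\leq Cx^{2}$ for $|x|\leq2r$. We conclude that
\begin{equation}\label{mom}
c\leq Ca,\qquad\int_{-2r}^{2r}x^{2}f(x)\,d\gamma_{1}(x)\geq ar^{2}/C.
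\end{equation}

\medskip\noindent\textbf{Step 2.} The maximizer is the complement of an interval.

Let $\beta$ be the centered Gaussian density of variance $p$. Then $U(x)=G(\rho x)$, where
$$G=F*\beta,\qquad F(y)=\tfrac{1+\rho}{2}f(y)+\tfrac{1-\rho}{2}f(-y)\geq\tfrac13\big(f(y)+f(-y)\big).$$
Let $|z|\leq3$. We have $p^{2}G''(z)=\int F(y)[(y-z)^{2}-p]\beta(y-z)\,dy$. The range $|y|\leq8$ contributes at least $-Ca$. For $|y|\geq8$ the bracket is at least $y^{2}/4$. If also $yz\geq0$ and $|y|\leq2r$, then $\beta(y-z)\geq\varphi(y)/C$ by \eqref{small}. So \eqref{mom} gives $p^{2}G''(z)\geq ar^{2}/C-Ca>0$.

Thus $U$ is strictly convex on $[-3/\rho,3/\rho]$, and the points of this interval where $U\leq c$ form an interval $[-r_{2},r_{1}]$. Reflecting $f$ if necessary, assume $r_{1}\leq r_{2}$. By \eqref{small}, $2\tail(3/\rho)\leq a$, so $a\leq\tail(r_{1})+\tail(r_{2})\leq2a$. Hence $5\leq r_{1}\leq r$.

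We claim that $U(x)>c$ whenever $|x|\geq3/\rho$. Otherwise, let $x_{*}$ be a counterexample of least modulus. Then $f=1$ on $(r,|x_{*}|)$, so $F(y)\geq1/3$ for $r<|y|<|x_{*}|$. Let $z=\rho|x_{*}|\geq3$. The open unit interval with left endpoint $\max(z,r)$ lies in $(r,|x_{*}|)$, and its points are within $r-2$ of $z$. So $U(x_{*})\geq\beta(r-2)/3\geq\varphi(r-2)/C$. For large $r$ this contradicts $U(x_{*})\leq c\leq Ca$.

Therefore $f$ is the indicator of $\R\setminus[-r_{2},r_{1}]$, with $r_{2}<3/\rho$ and $U(r_{1})=U(-r_{2})=c$.

\medskip\noindent\textbf{Step 3.} The interval is centered.

Write $r_{1}=l-d$ and $r_{2}=l+d$, with $d\geq0$. Let $\kappa=\sqrt{(1-\rho)/(1+\rho)}<1$ and
$$h(t)=\varphi(\kappa l+t)-\varphi(l/\kappa+t)=\int_{\kappa l}^{l/\kappa}(y+t)\varphi(y+t)\,dy.$$
From $T_{\rho}f(x)=\tail((r_{1}-\rho x)/\sqrt p)+\tail((r_{2}+\rho x)/\sqrt p)$ we find $T_{\rho}f(r_{1})-T_{\rho}f(-r_{2})=\int_{-\kappa d}^{\kappa d}h$. For $T_{-\rho}$ the same difference equals $-\int_{-d/\kappa}^{d/\kappa}h$. Since $(1+\rho)\kappa=(1-\rho)/\kappa=\sqrt p$,
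\begin{equation}\label{center}
0=U(r_{1})-U(-r_{2})=\frac{\sqrt p}{2}\int_{-d}^{d}\big[h(\kappa t)-h(t/\kappa)\big]\,dt.
\end{equation}
The function $y\varphi(y)$ is strictly convex for $y>\sqrt3$, and $\kappa l-d/\kappa=(r_{1}-\rho r_{2})/\sqrt p\geq2$. So $h$ is strictly convex on $[-d/\kappa,d/\kappa]$, and $h(t)+h(-t)$ strictly increases on $[0,d/\kappa]$. If $d>0$, the integral in \eqref{center} is negative. Hence $d=0$ and $r_{1}=r_{2}=r$.
\end{proof}

\section{Non-Optimality}\label{secnon}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Write $j=j(\cdot,\cdot,\rho)$. By \eqref{slab} and \eqref{chain}, at the point $(a,b)$,
$$\sqrt{j_{aa}j_{bb}}/j_{ab}=\rho\tanh(\rho rs/p)<\rho^{2}.$$
Approximating $h_{2}$, choose a bounded even function $h\colon\R\to\R$ with mean zero, $\langle h,h\rangle=1$ and $\langle h,T_{\rho}h\rangle>\sqrt{j_{aa}j_{bb}}/j_{ab}$. Put
$$a_{\epsilon}=a+\epsilon|j_{aa}|^{-1/2}h,\qquad b_{\epsilon}=b+\epsilon|j_{bb}|^{-1/2}h.$$
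The symmetric sets $\{|x_{1}|>r(a_{\epsilon}(x_{2}))\}$ and $\{|x_{1}|>r(b_{\epsilon}(x_{2}))\}$ have measures $a$ and $b$. Their noise stability is
$$\E j(a_{\epsilon}(X_{2}),b_{\epsilon}(Y_{2}))=j(a,b)+\epsilon^{2}\Big(\frac{j_{ab}\langle h,T_{\rho}h\rangle}{\sqrt{j_{aa}j_{bb}}}-1\Big)+o(\epsilon^{2}),$$
which exceeds $j(a,b)$ for small $\epsilon>0$.

(ii) Here constants may depend on $n$ and $\rho$. A maximizer minimizes $\Delta=\P(Y\notin B\mid X\in A)$. For the pair $(S_{r},S_{s})$ with $s=p/r$,
\begin{equation}\label{Delta}
\Delta\leq\tail((\rho r-s)/\sqrt p)\leq Ce^{-\rho^{2}r^{2}/(2p)}.
\end{equation}
Suppose $(A,B)$ is a maximizer and $B$ or $B^{c}$ equals $\{|x'|\leq s_{d}\}$, where $x'=(x_{1},\ldots,x_{d})$. Then $T_{\rho}1_{B}$ is a strictly monotone function of $|x'|$. By Lemma \ref{exist}, $A$ or $A^{c}$, respectively, equals $\{|x'|\leq r_{d}\}$ for some $r_{d}$. Note that $1-b$ is of order $1/r$.

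If $B=\{|x'|\leq s_{d}\}$, then $s_{d}^{2}\leq C\log r$, and $\Delta\geq\tail(s_{d}/\sqrt p)\geq r^{-C}$. This exceeds the bound \eqref{Delta}.

If $B^{c}=\{|x'|\leq s_{d}\}$, then $d\geq2$ by part (i). In this case $s_{d}$ is of order $r^{-1/d}\geq r^{-1/2}$, and $r_{d}=r+O(r^{-1}\log r)$. Given $X\in A$, we have $|X'|\leq r_{d}+1/r$ with probability at least $1/C$. The ball $\{y'\in\R^{d}\colon|y'|\leq s_{d}\}$ contains a ball of radius $s_{d}/4$ whose points are within $\rho|X'|-s_{d}/2$ of $\rho X'$. Therefore
$$\Delta\geq r^{-C}\exp\Big(-\frac{(\rho r_{d}+1/r-s_{d}/2)^{2}}{2p}\Big)\geq\exp\Big(-\frac{\rho^{2}r^{2}}{2p}+\frac{\sqrt r}{C}-C\log r\Big).$$
For large $r$ this again exceeds the bound \eqref{Delta}, so $(A,B)$ is not a maximizer.
\end{proof}

\begin{thebibliography}{PPW56}

\bibitem[Bar01]{barthe01} F. Barthe, \emph{An isoperimetric result for the Gaussian measure and unconditional sets}, Bull. London Math. Soc. \textbf{33} (2001).

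\bibitem[BBJ17]{bbj17} M. Barchiesi, A. Brancolini and V. Julin, \emph{Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality}, Ann. Probab. \textbf{45} (2017).

\bibitem[BCJ26]{bcj26} M. Barchiesi, F. Cagnetti and V. Julin, \emph{Double-arc rearrangement and the symmetric isoperimetric problem in Gauss space}, arXiv:2610.15133.

\bibitem[BJ20]{bj20} M. Barchiesi and V. Julin, \emph{Symmetry of minimizers of a Gaussian isoperimetric problem}, Probab. Theory Related Fields \textbf{177} (2020); arXiv:1805.03161.

\bibitem[Bor85]{borell85} C. Borell, \emph{Geometric bounds on the Ornstein--Uhlenbeck velocity process}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985).

\bibitem[BP86]{bp86} C. Bavard and P. Pansu, \emph{Sur le volume minimal de $\R^{2}$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem[CR12]{cr12} A. Chakrabarti and O. Regev, \emph{An optimal lower bound on the communication complexity of Gap-Hamming-Distance}, SIAM J. Comput. \textbf{41} (2012).

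\bibitem[CS07]{cs07} R. Choksi and P. Sternberg, \emph{On the first and second variations of a nonlocal isoperimetric problem}, J. Reine Angew. Math. \textbf{611} (2007).

\bibitem[Eld13]{eldan13} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem[Hei15]{heilman15} S. Heilman, \emph{Low correlation noise stability of symmetric sets}, arXiv:1511.00382.

\bibitem[Hei17]{heilman17} S. Heilman, \emph{Symmetric convex sets with minimal Gaussian surface area}, arXiv:1705.06643.

\bibitem[Hei21]{heilman21} S. Heilman, \emph{A variational proof of robust Gaussian noise stability}, arXiv:2108.04950.

\bibitem[Hei22]{heilman22} S. Heilman, \emph{Convex cylinders and the symmetric Gaussian isoperimetric problem}, arXiv:2204.12003.

\bibitem[Her70]{hersch70} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris \textbf{270} (1970).

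\bibitem[HT21]{ht21} S. Heilman and A. Tarter, \emph{Three candidate plurality is stablest for small correlations}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[LO99]{lo99} R. Lata{\l}a and K. Oleszkiewicz, \emph{Gaussian measures of dilatations of convex symmetric sets}, Ann. Probab. \textbf{27} (1999).

\bibitem[Mil26]{milman26} E. Milman, \emph{The symmetric Gaussian isoperimetric problem in the plane}, arXiv:2611.12456.

\bibitem[MN15]{mn15} E. Mossel and J. Neeman, \emph{Robust optimality of Gaussian noise stability}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[MN22]{mn22} E. Milman and J. Neeman, \emph{The Gaussian double-bubble and multi-bubble conjectures}, Ann. of Math. \textbf{195} (2022).

\bibitem[MR15]{mr15} M. McGonagle and J. Ross, \emph{The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space}, Geom. Dedicata \textbf{178} (2015).

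\bibitem[NT24]{nt24} S. Nakamura and H. Tsuji, \emph{The functional volume product under heat flow}, arXiv:2401.00427.

\bibitem[O'D12]{odonnell12} R. O'Donnell, \emph{Open problems in analysis of Boolean functions}, arXiv:1204.6447.

\bibitem[PPW56]{ppw56} L. E. Payne, G. P\'olya and H. F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. \textbf{35} (1956).

\bibitem[Via19]{viana} C. Viana, \emph{Isoperimetry and volume preserving stability in real projective spaces}, arXiv:1907.09445.

\end{thebibliography}

\end{document}
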